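\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tod}{\overset{d}{\longrightarrow}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[The Erd\H{o}s--Tur\'an law for all polynomial cycle weights]{Total variation asymptotics and the Erd\H{o}s--Tur\'an law for all polynomially growing cycle weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

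\begin{abstract}
We consider random permutations of $n$ objects with cycle weights $\theta_m\sim\vartheta m^\gamma$. For every $\gamma>0$ we prove that the logarithm of the order is asymptotically normal, with an explicit variance. This settles the case $\gamma\ge1$, which Storm and Zeindler left open, and corrects the centering and the variance that they stated for $\gamma<1$. For $\theta_m=m^\gamma$ with $\gamma\le1/2$, a centering of the form they proposed exists if and only if the Riemann hypothesis holds. We also find, for all $b$, the exact first-order asymptotics of the total variation distance between the first $b$ cycle counts and independent Poisson variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The order $O_n(\sigma)$ of an element $\sigma$ of the symmetric group $\Sn$ equals the least common multiple of its cycle lengths. By a theorem of Landau \cite{La},
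\begin{equation}\label{eq:landau}
\max_{\sigma\in\Sn}\log O_n(\sigma)\sim\sqrt{n\log n}.
\end{equation}
A uniformly chosen permutation stays far below this maximum. The law of Erd\H{o}s and Tur\'an \cite{ET} says that $\log O_n$ is then asymptotically normal with mean $\frac12\log^2n$ and variance $\frac13\log^3n$. Extensions to the Ewens measure and to related models can be found in \cite{AT92,SZ2,Ya}. This paper concerns measures under which the order is much larger.

\begin{definition}
Let $C_m(\sigma)$ be the number of cycles of length $m$ in $\sigma$. For a sequence $\Theta=(\theta_m)_{m\ge1}$ of positive numbers, $\PP_\Theta$ is the probability measure on $\Sn$ under which the mass of $\sigma$ is proportional to $\prod_m\theta_m^{C_m(\sigma)}$.
\end{definition}

These measures were studied by Betz, Ueltschi and Velenik \cite{BUV} and by Ercolani and Ueltschi \cite{EU}. We assume throughout that
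\begin{equation}\label{eq:weights}
\theta_m\sim\vartheta m^\gamma\quad(m\to\infty)\qquad\text{for some }\vartheta,\gamma>0.
\end{equation}
Choose $L=L(n)>0$ such that $\sum_m\theta_me^{-m/L}=n+O(1)$, and put
\[
K:=\vartheta\,\Gamma(\gamma)L^\gamma,\qquad \la_m:=\frac{\theta_m}{m}e^{-m/L}.
\]
Then $L\sim\big(n/(\vartheta\Gamma(1+\gamma))\big)^{1/(1+\gamma)}$. When $\theta_m=m^\gamma$ we take $L$ equal to this expression, which is allowed by the expansion of the polylogarithm \cite[Theorem VI.7]{FS}. A typical cycle has length of order $L$, and there are about $K$ cycles \cite{EU}. For the limit shape and the longest cycles see \cite{CZ,Ze}.

Let $Z_1,Z_2,\dots$ be independent Poisson variables with means $\la_1,\la_2,\dots$, and for $1\le b\le n$ let
\[
d_b(n):=d_{TV}\big(\mathcal L(C_1,\dots,C_b),\mathcal L(Z_1,\dots,Z_b)\big).
\]
Our starting point is the paper \cite{SZ} of Storm and Zeindler, which treats $\theta_m=m^\gamma$. Its first theorem says that $d_b(n)\to0$ exactly when $b=o(L)$, and that then
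\[
d_b(n)=O\big((b/L)^{2+\gamma}+b^{-\gamma/6}+n^{-\gamma/(1+\gamma)}\big).
\]
It is remarked there that the middle term could be removed. We replace this bound by an asymptotic equality. Write
\[
W_b:=\sum_{m\le b}m(Z_m-\la_m),\qquad s_b^2:=\Var W_b .
\]

\begin{theorem}\label{thm:tv}
Assume \eqref{eq:weights}, and let $b=b(n)\ge1$ and $n\to\infty$.
\begin{enumerate}
\item If $b=o(L)$, then
\begin{equation}\label{eq:tv}
d_b(n)\sim\frac{\E\big|W_b^2-s_b^2-(2+\gamma)LW_b\big|}{4(1+\gamma)nL}
\asymp\frac{b^{1+\gamma/2}}{n}+\Big(\frac bL\Big)^{2+\gamma}.
\end{equation}
If in addition $b\to\infty$, then
\[
d_b(n)\sim
\begin{cases}
\dfrac{\sqrt{\vartheta(2+\gamma)}}{(1+\gamma)\sqrt{8\pi}}\,\dfrac{b^{1+\gamma/2}}{n}&\text{if } b^{2+\gamma}/L^2\to0,\\[3mm]
\dfrac{(b/L)^{2+\gamma}}{\sqrt{2\pi e}\;\Gamma(3+\gamma)}&\text{if } b^{2+\gamma}/L^2\to\infty.
\end{cases}
\]
\item If $b/L\to y\in(0,\infty)$, then
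\[
d_b(n)\to d_{TV}\big(\mathcal N(0,1),\mathcal N(0,1-r)\big),\qquad
r:=\frac1{\Gamma(2+\gamma)}\int_0^yu^{1+\gamma}e^{-u}\,du.
\]
\item If $b/L\to\infty$, then $d_b(n)\to1$.
\end{enumerate}
\end{theorem}

Thus the behavior of $d_b(n)$ changes at a second scale, $b\asymp L^{2/(2+\gamma)}$. The proof follows the strategy of Arratia and Tavar\'e \cite{AT94}, who reduce such distances to local estimates for a weighted sum. Exact asymptotics for logarithmic assemblies, a class that excludes \eqref{eq:weights}, were obtained in this way in \cite{AST}; general upper bounds are given in \cite{DM}. The constant $1/\sqrt{2\pi e}$ and the Gaussian profile in (2) have counterparts for conditioned i.i.d.\ samples in the work of Diaconis and Freedman \cite{DF}.

We turn to the order. For $0<\gamma<1$, Theorem~1.3 of \cite{SZ} states a central limit theorem for $\log O_n$ with centering asymptotic to $K\log L$ and variance $K\log^2L/(1+\gamma)$. The case $\gamma\ge1$ is left open there. Our main result covers all $\gamma>0$. Let $\Lambda$ be the von Mangoldt function, and set
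\begin{gather*}
\mu_k:=\sum_{m:\,k\mid m}\la_m,\qquad M_n:=\sum_{k\ge1}\Lambda(k)(1-e^{-\mu_k}),\\
a_n:=\begin{cases}\sqrt K\,\log L&\text{if }\gamma<1,\\ \sqrt{L\log L}&\text{if }\gamma\ge1,\end{cases}
\qquad
Q(z):=\int_0^\infty\Big(1-\exp\Big(-\frac z{e^y-1}\Big)\Big)dy .
\end{gather*}

\begin{theorem}\label{thm:et}
Assume \eqref{eq:weights}. Under $\PP_\Theta$, as $n\to\infty$,
\begin{equation}\label{eq:et}
\frac{\log O_n-M_n}{a_n}\tod\mathcal N(0,v),
\end{equation}
where $v>0$ is given by
\[
v=\begin{cases}
\dfrac{1-\gamma^2}2+\dfrac{(\max\{1-2\gamma,0\})^2}2-\dfrac{\gamma(1-\gamma)^2}{1+\gamma}&\text{if }\gamma<1,\\[2mm]
Q(2\vartheta)-Q(\vartheta)&\text{if }\gamma=1,\\[1mm]
\log2&\text{if }\gamma>1.
\end{cases}
\]
Moreover,
\begin{equation}\label{eq:mean}
M_n\sim\begin{cases}
(1-\gamma)K\log L&\text{if }\gamma<1,\\
Q(\vartheta)L&\text{if }\gamma=1,\\
(\gamma-1)L\log L&\text{if }\gamma>1.
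\end{cases}
\end{equation}
\end{theorem}

For $\gamma<1$, both the centering and the variance differ from those in \cite[Theorem 1.3]{SZ}, so that statement is not correct. Remark~\ref{rem:error} locates the error. Theorem~\ref{thm:et} also shows how close polynomial weights come to Landau's bound, a question that motivated \cite{SZ}. The typical order is largest at $\gamma=1$. There $\log O_n$ has size $\sqrt n$, which misses \eqref{eq:landau} by a factor of order $\sqrt{\log n}$.

The proof has two parts. We first study the least common multiple in the Poisson model, using ideas from the literature on random sets of integers, where the first-order behavior was found in \cite{CRSZ}. For $\gamma<1$ we approximate it by an additive function carried by the large primes. Buraczewski, Iksanov and Marynych \cite{BIM} did this for uniform samples, and their variance already shows the change of form that occurs here at $\gamma=1/2$. For $\gamma\ge1$ we use that distinct large primes have essentially disjoint sets of multiples, as do Alsmeyer, Kabluchko and Marynych \cite{AKM}.

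The second part imposes the condition $\sum_m mZ_m=n$. Theorem~\ref{thm:tv} cannot do this, because cycles of length comparable to $L$ matter. We instead delete a small random fraction of the cycles, which barely changes the order but smooths out the conditioning. Janson \cite{Ja} proved a transfer principle with the same purpose under a stochastic monotonicity hypothesis, which we do not need.

The centering $M_n$ is a sum over prime powers, whereas the one proposed in \cite{SZ} has the form $n^{\gamma/(1+\gamma)}(c_1\log n+c_2)$. Our last result shows what it would take to repair that statement by changing the constants.

\begin{theorem}\label{thm:rh}
Let $\theta_m=m^\gamma$ with a fixed $\gamma\in(0,1/2]$. The following are equivalent.
\begin{enumerate}
\item The Riemann hypothesis holds.
\item The convergence \eqref{eq:et} holds with $M_n$ replaced by
\[
M_n^*:=K\Big(\log\frac LK+1+\frac{\Gamma'(\gamma)}{\Gamma(\gamma)}\Big).
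\]
\item For some $c_1,c_2\in\R$, the sequence $\big(\log O_n-n^{\gamma/(1+\gamma)}(c_1\log n+c_2)\big)/a_n$ is tight.
\end{enumerate}
\end{theorem}

Under the uniform measure the zeros of $\zeta$ appear in a lower-order term of the mean of $\log O_n$; see \cite{Za,SZ2}. Here a zero off the critical line would be visible on the scale of the fluctuations.

\section{Generalities}

This section collects estimates for the Poisson model and the facts about primes that we use. All estimates are for large $n$. The positive constants $c,C$ may change from line to line, and may depend on the weights and on parameters declared fixed.

\subsection{The Poisson model}
Put $T:=\sum_{m\ge1}mZ_m$ and $N:=\sum_{m\ge1}Z_m$. The number of permutations with cycle counts $(z_m)$ is $n!/\prod_mm^{z_m}z_m!$. This gives the standard conditioning relation
\begin{equation}\label{eq:cond}
\mathcal L(C_1,C_2,\dots)=\mathcal L(Z_1,Z_2,\dots\mid T=n).
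\end{equation}
For integers $j\ge0$ define
\[
\mu_{k,j}:=\sum_{m:\,k\mid m}m^j\la_m,\qquad\kappa_j:=\mu_{1,j},\qquad B^2:=\kappa_2 .
\]
Thus $\mu_{k,0}=\mu_k$, $\E N=\kappa_0$, $\E T=\kappa_1=n+O(1)$ and $\Var T=B^2$.

\begin{lemma}\label{lem:sums}
Fix $j\ge0$. Uniformly in $k\ge1$,
\begin{equation}\label{eq:mu-order}
\mu_{k,j}\asymp k^{-1}(L+k)^{\gamma+j}e^{-k/L}.
\end{equation}
If $k=o(L)$, then $\mu_{k,j}\sim\vartheta\,\Gamma(\gamma+j)L^{\gamma+j}/k$.
\end{lemma}

\begin{proof}
With $a=\gamma+j$ and $y=k/L$ we have
\[
\frac{k\mu_{k,j}}{L^a}=y\sum_{i\ge1}\frac{\theta_{ik}}{(ik)^\gamma}(iy)^{a-1}e^{-iy}.
\]
The ratios $\theta_m/m^\gamma$ are bounded above and below. The continuous function $y\sum_i(iy)^{a-1}e^{-iy}$ tends to $\Gamma(a)$ as $y\to0$ and is asymptotic to $y^ae^{-y}$ as $y\to\infty$. This proves \eqref{eq:mu-order}. Now let $y\to0$ and fix $\eta>0$. The terms with $iy\le\eta$ contribute $O(\eta^a)$. In the other terms $ik\ge\eta L\to\infty$, so $\theta_{ik}/(ik)^\gamma\to\vartheta$ uniformly. Letting $\eta\to0$ gives the second claim.
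\end{proof}

In particular $\kappa_j\asymp KL^j$, and
\begin{equation}\label{eq:kappa}
\kappa_0\sim K,\qquad n\sim\gamma KL,\qquad B^2\sim(1+\gamma)nL,\qquad\kappa_3\sim(2+\gamma)LB^2 .
\end{equation}
For fixed $A>0$, \eqref{eq:mu-order} also gives
\begin{equation}\label{eq:mu-bounds}
\mu_{k,j}\le C\frac{KL^j}{k}e^{-k/(2L)},\qquad
\mu_{k,1}\le C(L+k)\mu_k,\qquad
\mu_k\ge \frac{cK}k\ \ \text{if }k\le AL .
\end{equation}
We will use the following consequence of expanding the characteristic function. For real $f_m=f_m(n)$,
\begin{equation}\label{eq:linear}
\sum_mf_m^2\la_m\to w,\ \ \sum_m|f_m|^3\la_m\to0
\quad\Longrightarrow\quad\sum_mf_m(Z_m-\la_m)\tod\mathcal N(0,w).
\end{equation}

\subsection{Local limit estimates}
Fix $A>0$. Let $0\le b\le AL$ and $K^{-2/3}\le\eps\le1$. Let $S=\sum_{m>b}m\widetilde Z_m$, where the $\widetilde Z_m$ are independent Poisson variables with means $\eps\la_m$. Put $\omega^2:=\Var S$, $\chi(u):=\E e^{iu(S-\E S)}$ and
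\[
f(y):=\frac1{2\pi}\int_{-\pi}^\pi\chi(u)e^{-iuy}\,du,\qquad y\in\R.
\]
Then $f$ is real and smooth, and $\PP(S=k)=f(k-\E S)$ for all integers $k$. Let $\varphi$ be the standard normal density.

\begin{lemma}\label{lem:llt}
For each fixed $j\ge0$, uniformly in $b$ and $\eps$,
\begin{equation}\label{eq:llt}
\sup_{z\in\R}\big|\omega^{j+1}f^{(j)}(\omega z)-\varphi^{(j)}(z)\big|\to0 .
\end{equation}
If $\eps=1$ and $b=o(L)$, then
\begin{equation}\label{eq:skew}
f'(0)\sim-\frac{(2+\gamma)L}{2\sqrt{2\pi}\,B^3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $h=\lceil AL\rceil$. For $h<m\le2h$ we have $\la_m\ge cK/L$. Hence $\omega^2\asymp\eps KL^2$. Put $\Delta(u)=|\sum_{m=1}^he^{imu}|$. If $2\pi/h\le|u|\le\pi$, then $\Delta(u)\le1/|\sin(u/2)|\le h/2$. If $|u|\le2\pi/h$, then keeping only the pairs with $|m-m'|\le h/2$ gives
\[
h^2-\Delta(u)^2=\sum_{m,m'\le h}\big(1-\cos((m-m')u)\big)\ge ch^4u^2 .
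\]
So for all $|u|\le\pi$,
\[
-\log|\chi(u)|=\eps\sum_{m>b}\la_m(1-\cos mu)\ge\frac{c\eps K}{L}\big(h-\Delta(u)\big)\ge c\eps K\min\{1,L^2u^2\}.
\]
Thus $|\chi(t/\omega)|\le e^{-ct^2}+e^{-cK^{1/3}}$ for $|t|\le\pi\omega$. Since $\omega$ is at most a fixed power of $K$, for each fixed $\ell$ we obtain
\begin{equation}\label{eq:dom}
|\chi(t/\omega)|\le C_\ell(1+|t|)^{-\ell},\qquad|t|\le\pi\omega .
\end{equation}
Also $\eps\kappa_3/\omega^3=O((\eps K)^{-1/2})\to0$, so $\chi(t/\omega)\to e^{-t^2/2}$ along any admissible sequence of parameters. Now \eqref{eq:llt} follows by dominated convergence from
\[
\omega^{j+1}f^{(j)}(\omega z)=\frac1{2\pi}\int_{-\pi\omega}^{\pi\omega}(-it)^j\chi(t/\omega)e^{-itz}\,dt .
\]

Let $\eps=1$ and $b=o(L)$. Then $\omega\sim B$ and $\sum_{m>b}m^3\la_m\sim\kappa_3$. We have $\operatorname{Im}\chi(u)=|\chi(u)|\sin\alpha(u)$, where
\[
\alpha(u)=\sum_{m>b}\la_m(\sin mu-mu)=-\frac{u^3}6\sum_{m>b}m^3\la_m+O(\kappa_5|u|^5)
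\]
and $|\alpha(u)|\le\kappa_3|u|^3/6$. Hence $(\omega^3/\kappa_3)\operatorname{Im}\chi(t/\omega)$ tends to $-t^3e^{-t^2/2}/6$ and is at most $|t|^3|\chi(t/\omega)|$ in absolute value. By \eqref{eq:dom},
\[
f'(0)=\frac1{2\pi}\int_{-\pi}^\pi u\operatorname{Im}\chi(u)\,du
\sim-\frac{\kappa_3}{12\pi\omega^5}\int_\R t^4e^{-t^2/2}\,dt=-\frac{\kappa_3}{2\sqrt{2\pi}\,\omega^5}.
\]
Together with \eqref{eq:kappa} this gives \eqref{eq:skew}.
\end{proof}

The case $b=0$, $\eps=1$ shows that
\begin{equation}\label{eq:Tn}
\PP(T=n)\sim\frac1{\sqrt{2\pi}\,B}.
\end{equation}

\subsection{Asymptotics of sums over primes}
Let $\psi(x)=\sum_{k\le x}\Lambda(k)$. We use the identity $\sum_{k\mid m}\Lambda(k)=\log m$, Mertens' estimate
\begin{equation}\label{eq:mertens}
\sum_{k\le x}\frac{\Lambda(k)}k=\log x+O(1),
\end{equation}
and two consequences of the prime number theorem with its classical error term:
\begin{equation}\label{eq:pnt}
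\psi(x)=x+O\Big(\frac x{\log^2(x+2)}\Big),\qquad
\sum_{\substack{k\le x\\ k\text{ not prime}}}\Lambda(k)\sim\sqrt x .
\end{equation}
See \cite[Chapters 2 and 6]{MV}. We write $[k,l]$ for $\lcm(k,l)$, and $p$ always denotes a prime.

\section{Total variation distance}

The likelihood ratio between the two vectors is a function of $W_b$ alone, and we expand it to second order. The linear term comes from the skewness in \eqref{eq:skew}, and the quadratic term from the Gaussian density.

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
Suppose first that $b=O(L)$, and write $W=W_b$ and $s=s_b$. Then
\begin{equation}\label{eq:W}
s^2=\sum_{m\le b}m\theta_me^{-m/L}\asymp b^{2+\gamma},\qquad \E W^4\le3s^4+b^2s^2=O(s^4).
\end{equation}
If $b\to\infty$, then $b/s\to0$, and $W/s\tod\mathcal N(0,1)$ by \eqref{eq:linear}.

Let $f$ and $\omega$ be as in Lemma~\ref{lem:llt} with $\eps=1$, and put $e_n=n-\kappa_1=O(1)$. Then $\PP(T=n\mid Z_1,\dots,Z_b)=f(e_n-W)$. So \eqref{eq:cond} gives, as in \cite[Section 3]{AT94},
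\begin{equation}\label{eq:tv-formula}
d_b(n)=\frac12\,\E\left|\frac{f(e_n-W)}{\PP(T=n)}-1\right|,\qquad \PP(T=n)=\E f(e_n-W).
\end{equation}

(1) Let $b=o(L)$, so that $s=o(B)$ and $\omega\sim B$. By Lemma~\ref{lem:llt}, $\|f''\|_\infty=O(B^{-3})$ and $\|f'''\|_\infty=O(B^{-4})$. Since $e_n=O(1)$, the same lemma gives
\[
f'(e_n)\sim-\frac{(2+\gamma)L}{2\sqrt{2\pi}\,B^3},\qquad f''(e_n)\sim-\frac1{\sqrt{2\pi}\,B^3}.
\]
Taylor's formula at $e_n$ now yields
\[
f(e_n-W)-\E f(e_n-W)=\frac{(2+\gamma)LW-W^2+s^2+R}{2\sqrt{2\pi}\,B^3},
\]
where $\E|R|=o(Ls+s^2)+O(s^3/B)=o(Ls+s^2)$ by \eqref{eq:W}. By \eqref{eq:Tn} and \eqref{eq:tv-formula},
\begin{equation}\label{eq:tv-expansion}
4B^2d_b(n)=\E\big|W^2-s^2-(2+\gamma)LW\big|+o(Ls+s^2).
\end{equation}

We claim that the expectation has exact order $Ls+s^2$. Every subsequence has a further subsequence along which $b$ is constant or tends to infinity, and $s/(s+(2+\gamma)L)$ tends to some $\alpha\in[0,1]$. In both cases $W/s$ converges in distribution to a variable $X$ with infinite support. By the fourth moment bound in \eqref{eq:W},
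\[
\frac{\E|W^2-s^2-(2+\gamma)LW|}{s^2+(2+\gamma)Ls}\to\E\big|\alpha(X^2-1)-(1-\alpha)X\big|\in(0,\infty).
\]
This proves the claim, and \eqref{eq:tv} follows from \eqref{eq:tv-expansion} and \eqref{eq:kappa}.

If $b\to\infty$, then $s^2\sim\vartheta b^{2+\gamma}/(2+\gamma)$ and $X$ is standard normal. The two explicit formulas are the cases $\alpha=0$ and $\alpha=1$, in which $\E|X|=\sqrt{2/\pi}$ and $\E|X^2-1|=4/\sqrt{2\pi e}$.

(2) Here $s^2/B^2\to r$ by a Riemann sum, and $\omega^2/B^2\to1-r$. By \eqref{eq:llt} and \eqref{eq:Tn}, the ratio in \eqref{eq:tv-formula} is bounded and converges in distribution to
\[
(1-r)^{-1/2}\exp\Big(-\frac{rX^2}{2(1-r)}\Big),
\]
with $X$ standard normal. This is the density of $\mathcal N(0,1-r)$ with respect to $\mathcal N(0,1)$, evaluated at $X$.

(3) The distance $d_b(n)$ is nondecreasing in $b$, and the limit in (2) tends to $1$ as $y\to\infty$.
\end{proof}

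\section{The Erd\H{o}s--Tur\'an law}

Section~\ref{sec:prelim} reduces Theorem~\ref{thm:et} to a bivariate limit theorem in the Poisson model. That limit theorem is proved in Section~\ref{sec:clt}, and the centering is analyzed in Section~\ref{sec:rh}.

\subsection{Preliminaries}\label{sec:prelim}
Write $Z=(Z_m)_{m\ge1}$ and $D_k:=\sum_{m:\,k\mid m}Z_m$, and define
\[
F=F(Z):=\log\lcm\{m:Z_m>0\}=\sum_{k\ge1}\Lambda(k)\one_{\{D_k\ge1\}}.
\]
The variable $D_k$ is Poisson with mean $\mu_k$, so $\E F=M_n$. By \eqref{eq:cond}, the law of $\log O_n$ is that of $F$ given $T=n$.

We need the crude bound
\begin{equation}\label{eq:crude}
\E[F\mid T=n]=O(a_n\sqrt K).
\end{equation}
For $\gamma\ge1$ it follows from \eqref{eq:landau}, because $a_n\sqrt K\asymp\sqrt{n\log n}$. For $\gamma<1$, note that $F\le N\log n$ and $N\le n$ on $\{T=n\}$. Since $\PP(N>2\kappa_0)\le e^{-cK}$, \eqref{eq:Tn} gives $\E[N\mid T=n]=O(K)$, and \eqref{eq:crude} follows.

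\begin{lemma}\label{lem:transfer}
Suppose that
\begin{equation}\label{eq:joint}
\Big(\frac{F-M_n}{a_n},\frac{T-n}B\Big)\tod(U,V),
\end{equation}
where $(U,V)$ is a centered Gaussian vector with $\Var V=1$. Then \eqref{eq:et} holds with $v=\Var U-\Cov(U,V)^2$.
\end{lemma}

\begin{proof}
Fix a Lipschitz function $g:\R\to[0,1]$ and put $G(Z)=g((F(Z)-M_n)/a_n)$. Let $\beta=B/\kappa_1\asymp K^{-1/2}$, and let $0<2\eta<\delta<1$. In this proof $C$ does not depend on $\delta$ or $\eta$.

For $0<\tau<\delta$, delete each of the $N$ cycles independently with probability $\eps=\tau\beta$. Let $Z'$ and $Z''$ count the kept and the deleted cycles. They are independent families of independent Poisson variables with means $(1-\eps)\la_m$ and $\eps\la_m$.

\emph{Step 1: the deletion changes $F$ little.} We have $F(Z')\le F(Z)$ and
\[
\E[F(Z)-F(Z')\mid Z]=\sum_k\Lambda(k)\eps^{D_k}\one_{\{D_k\ge1\}}\le\eps F(Z).
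\]
So by \eqref{eq:crude}, uniformly in $\tau$,
\begin{equation}\label{eq:step1}
\E[G(Z)\mid T=n]\ge\E[G(Z')\mid T=n]-C\delta .
\end{equation}

\emph{Step 2: a change of measure.} Let $q_\tau(y)=\PP(\sum_mmZ''_m=y)$. The law of $Z'$ has density $(1-\eps)^Ne^{\eps\kappa_0}$ with respect to the law of $Z$. Hence
\[
\E\big[G(Z')\one_{\{T=n\}}\big]=\E\big[G(Z)(1-\eps)^Ne^{\eps\kappa_0}q_\tau(n-T)\big].
\]
Let $\mathcal E=\{N\le\kappa_0+\sqrt{\kappa_0/\delta}\}$. The central limit theorem for $N$ gives $\limsup_n\PP(\mathcal E^c)\le e^{-1/(2\delta)}$. On $\mathcal E$, for large $n$,
\[
(1-\eps)^Ne^{\eps\kappa_0}\ge\exp\big(-\eps(N-\kappa_0)-\eps^2N\big)\ge e^{-C\sqrt\delta}.
\]
Therefore
\begin{equation}\label{eq:step2}
\E\big[G(Z')\one_{\{T=n\}}\big]\ge e^{-C\sqrt\delta}\,\E\big[G(Z)\one_{\mathcal E}\,q_\tau(n-T)\big].
\end{equation}

\emph{Step 3: averaging over $\tau$.} We claim that, uniformly for $z\in[\eta,\delta-\eta]$ such that $zB$ is an integer,
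\begin{equation}\label{eq:step3}
B\int_0^\delta q_\tau(zB)\,d\tau\ge1-o(1).
\end{equation}
The sum $\sum_mmZ''_m$ has mean $\tau B$ and variance $\tau\beta B^2$. For $\eta/2\le\tau\le\delta$ we have $\eps\ge K^{-2/3}$, so Lemma~\ref{lem:llt} gives, uniformly,
\[
Bq_\tau(zB)=\frac1{\sqrt{\tau\beta}}\Big(\varphi\Big(\frac{z-\tau}{\sqrt{\tau\beta}}\Big)+o(1)\Big).
\]
Restrict the integral to $\tau=z+t\sqrt{z\beta}$ with $|t|\le t_0$, where $t_0$ is fixed. On this range $\tau/z\to1$ uniformly, so the restricted integral is $\int_{-t_0}^{t_0}\varphi(t)\,dt+o(1)$. As $t_0$ is arbitrary, \eqref{eq:step3} follows.

\emph{Step 4: conclusion.} Insert \eqref{eq:step2} into \eqref{eq:step1} and average over $\tau\in(0,\delta)$. Keep only the event $\{\eta\le(n-T)/B\le\delta-\eta\}$, and use \eqref{eq:step3}, \eqref{eq:Tn} and \eqref{eq:joint}. After letting $n\to\infty$ and then $\eta\to0$, we get
\[
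\liminf_{n\to\infty}\E[G(Z)\mid T=n]\ge\frac{\sqrt{2\pi}\,e^{-C\sqrt\delta}}{\delta}\Big(\E\big[g(U)\one_{\{-\delta<V<0\}}\big]-e^{-1/(2\delta)}\Big)-C\delta .
\]
The variable $U_0=U-\Cov(U,V)V$ is independent of $V$ and has law $\mathcal N(0,v)$. So the right-hand side tends to $\E g(U_0)$ as $\delta\to0$. The same bound applies to $1-g$. Hence $\E[G(Z)\mid T=n]\to\E g(U_0)$.
\end{proof}

\begin{remark}\label{rem:error}
Let $Y_n=\prod_mm^{C_m}$. The proof of \cite[Theorem 1.3]{SZ} rests on \cite[Lemma 4.6]{SZ}, which asserts that $\log Y_n-\log O_n<\log n\log\log n$ with probability tending to $1$. However, if there are $D$ cycles of even length, then $\log Y_n-\log O_n\ge(D-1)\log2$. Since $\mu_2\sim K/2$,
\[
\PP_\Theta(D\le K/4)\le \frac{\PP(D_2\le K/4)}{\PP(T=n)}\le CBe^{-cK}\to0,
\]
so the lemma is false. Its proof bounds $\sum_{k\le b}\exp(-ck^{\gamma-1})$ by $O(1)$, but for $\gamma<1$ this sum is asymptotic to $b$. The proof of the functional limit theorem \cite[Theorem 1.4]{SZ} uses the same lemma. We do not treat a functional version here.
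\end{remark}

\subsection{Proof of Theorem~\ref{thm:et}}\label{sec:clt}
It remains to prove \eqref{eq:joint} and \eqref{eq:mean}. The cases $\gamma<1$ and $\gamma\ge1$ need different arguments. For $\gamma<1$ we approximate $F-M_n$ by the linear statistic
\[
F_1:=\sum_k\Lambda(k)e^{-\mu_k}(D_k-\mu_k)=\sum_m(Z_m-\la_m)\sum_{k\mid m}\Lambda(k)e^{-\mu_k}.
\]

\begin{lemma}\label{lem:linearize}
If $\gamma<1$, then $\E(F-M_n-F_1)^2=O(K\log K)=o(a_n^2)$.
\end{lemma}

\begin{proof}
Let $J_k=\one_{\{D_k=0\}}$ and $\xi_k=J_k+e^{-\mu_k}D_k$. Then
\[
F-M_n-F_1=-\sum_k\Lambda(k)(\xi_k-\E\xi_k).
\]
The common part of $D_k$ and $D_l$ is $D_{[k,l]}$. With $\nu=\mu_{[k,l]}\le\min\{\mu_k,\mu_l\}$ we therefore have
\[
\Cov(J_k,J_l)=e^{-\mu_k-\mu_l}(e^\nu-1),\quad\Cov(J_k,D_l)=-\nu e^{-\mu_k},\quad\Cov(D_k,D_l)=\nu .
\]
It follows that
\[
0\le\Cov(\xi_k,\xi_l)=e^{-\mu_k-\mu_l}(e^\nu-1-\nu)\le\nu^2e^{-(\mu_k+\mu_l)/2}.
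\]
Two prime powers are either coprime, or one divides the other. By \eqref{eq:mu-bounds} and $\psi(x)=O(x)$, the pairs of the second kind contribute at most
\[
2\sum_k\Lambda(k)\log k\;\mu_k^2e^{-\mu_k}\le C\sum_k\Lambda(k)\log k\,\min\{1,K^2/k^2\}=O(K\log K).
\]
Since $K\le L$, we have $e^{-\mu_k/2}\le C\mu_k^{-2}\le Ck^2/K^2$ for $k\le K$. So the coprime pairs contribute at most
\[
CK^2\Big(\sum_k\frac{\Lambda(k)}{k^2}e^{-\mu_k/2}\Big)^2\le CK^2\Big(\sum_k\frac{\Lambda(k)}{\max\{k,K\}^2}\Big)^2=O(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sparse}
If $\gamma<1$, then $M_n\sim(1-\gamma)K\log L$, and \eqref{eq:joint} holds with
\[
\Var U=\frac{1-\gamma^2}2+\frac{(\max\{1-2\gamma,0\})^2}2,\qquad\Cov(U,V)=(1-\gamma)\sqrt{\frac\gamma{1+\gamma}} .
\]
\end{lemma}

\begin{proof}
We have
\[
\Var F_1=\sum_{k,l}\Lambda(k)\Lambda(l)e^{-\mu_k-\mu_l}\mu_{[k,l]},\qquad
\Cov(F_1,T)=\sum_k\Lambda(k)e^{-\mu_k}\mu_{k,1}.
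\]
We rewrite the first formula as
\begin{equation}\label{eq:varsplit}
\Var F_1=\sum_k\Lambda(k)\log k\;e^{-2\mu_k}\mu_k+\sum_{k,l}\Lambda(k)\Lambda(l)e^{-\mu_k-\mu_l}\mu_{kl}+O(K).
\end{equation}
Indeed, the two expressions differ only in the coefficients of $\mu_q$ for $q=p^j$ with $j\ge2$. These coefficients are $O(\log^2q)$, and $\sum q^{-1}\log^2q$ converges when taken over such $q$.

By \eqref{eq:mu-bounds}, indices larger than $L^2$ contribute $o(1)$ to all these sums and to $M_n$. For $k\le L^2$, place the mass $\Lambda(k)/(k\log L)$ at the point $x=\log k/\log L$. By \eqref{eq:mertens}, the resulting measures converge weakly to Lebesgue measure on $[0,2]$. Lemma~\ref{lem:sums} shows that, for $k=L^x$,
\begin{gather*}
e^{-\mu_k}\to\one_{\{x>\gamma\}},\qquad\frac{k\mu_k}K\to\one_{\{x<1\}},\\
\frac{k\mu_{k,1}}n\to\one_{\{x<1\}},\qquad\frac{k(1-e^{-\mu_k})}K\to\one_{\{\gamma<x<1\}}.
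\end{gather*}
All four quantities are bounded uniformly over the integers $k\ge1$. The convergence is uniform when $x$ stays away from $\gamma$ and $1$. Consequently $M_n\sim(1-\gamma)K\log L$ and $\Cov(F_1,T)\sim(1-\gamma)n\log L$, and \eqref{eq:varsplit} gives
\[
\frac{\Var F_1}{K\log^2L}\to\int_\gamma^1x\,dx+\operatorname{area}\{(x,y):x,y>\gamma,\ x+y<1\}.
\]
By \eqref{eq:kappa}, $n/(B\sqrt K)\to\sqrt{\gamma/(1+\gamma)}$. So the covariance matrix of $(F_1/a_n,T/B)$ converges to the stated one.

The coefficient of $Z_m$ in $F_1$ lies in $[0,\log m]$. Since $\log m\le\log L+m/L$, we have $\sum_m\la_m\log^3m=O(K\log^3L)=o(a_n^3)$. Also $\kappa_3=o(B^3)$. Thus \eqref{eq:linear} applies to every linear combination of $F_1/a_n$ and $(T-\kappa_1)/B$. Lemma~\ref{lem:linearize} completes the proof.
\end{proof}

For $\gamma\ge1$ the fluctuations come from the primes in a window of width of order $L$. If $\gamma=1$, put
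\[
x_n:=0,\qquad I:=(0,\infty),\qquad u(y):=\frac{\vartheta}{e^y-1}.
\]
If $\gamma>1$, let $x_n$ be the largest solution of $\vartheta x^{\gamma-1}e^{-x/L}=1$, so that $x_n\sim(\gamma-1)L\log L$, and put
\[
I:=\R,\qquad u(y):=e^{-y}.
\]
In both cases write $y_k:=(k-x_n)/L$.

\begin{lemma}\label{lem:window}
Let $\gamma\ge1$. Then $\mu_k-u(y_k)\to0$ uniformly for $y_k$ in compact subsets of $I$. Moreover,
\begin{equation}\label{eq:window}
1-e^{-\mu_k}\le Ce^{-|y_k|/2}\ \ \text{if }k>x_n,\qquad \mu_k^{-1}\le Ce^{-|y_k|/2}\ \ \text{if }k\le x_n .
\end{equation}
In particular, for all $k$,
\begin{equation}\label{eq:wk}
w_k:=e^{-\mu_k}(1-e^{-\mu_k})\le\mu_ke^{-\mu_k}\le Ce^{-|y_k|/2}.
\end{equation}
\end{lemma}

\begin{proof}
For $\gamma=1$ we have $\mu_k=\sum_{i\ge1}\frac{\theta_{ik}}{ik}e^{-iy_k}$, which gives the convergence. The bound \eqref{eq:window} is trivial for $k\le L$ and follows from \eqref{eq:mu-bounds} for $k>L$.

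Let $\gamma>1$ and $H(x)=\vartheta x^{\gamma-1}e^{-x/L}$. If $y_k$ is bounded, then $k/L\to\infty$ and
\[
\mu_k\sim\la_k\sim H(k)=(k/x_n)^{\gamma-1}e^{-y_k}\sim e^{-y_k}.
\]
On $[2\gamma L,\infty)$ we have $(\log H)'\le-1/(2L)$, and $\mu_k\asymp H(k)$ by \eqref{eq:mu-order}. As $H(x_n)=1$, this proves \eqref{eq:window} for $k\ge2\gamma L$. For $k<2\gamma L$, \eqref{eq:mu-bounds} gives $\mu_k\ge cL^{\gamma-1}$, whereas $e^{|y_k|/2}\le e^{x_n/(2L)}=L^{(\gamma-1)/2+o(1)}$.

Finally, \eqref{eq:wk} follows from $te^{-t}\le\min\{1-e^{-t},1/t\}$ for $t>0$.
\end{proof}

\begin{lemma}\label{lem:dense}
If $\gamma\ge1$, then \eqref{eq:mean} holds, and \eqref{eq:joint} holds with
\[
\Var U=v_0:=\int_I\big(e^{-u(y)}-e^{-2u(y)}\big)\,dy,\qquad\Cov(U,V)=0 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: sums over the window.} Place the mass $\Lambda(k)/L$ at $y_k$. Since $x_n=O(L\log L)$, the first estimate in \eqref{eq:pnt} shows that the mass of any bounded subinterval of $I$ tends to its length. It also shows that the mass of $[j,j+1]$ is $O(1+|j|)$, uniformly in $j\in\mathbb Z$. Lemma~\ref{lem:window} and dominated convergence give
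\begin{equation}\label{eq:window-sums}
\sum_k\Lambda(k)w_k\sim v_0L,\qquad\sum_k\Lambda(k)(1+|y_k|)e^{-|y_k|/2}=O(L).
\end{equation}
For $\gamma=1$ the same argument gives $M_n\sim Q(\vartheta)L$. For $\gamma>1$, \eqref{eq:window} and \eqref{eq:window-sums} give $M_n=\psi(x_n)+O(L)\sim x_n$. This proves \eqref{eq:mean}.

\emph{Step 2: higher prime powers are negligible.} We claim that
\begin{equation}\label{eq:powers}
\sum_{k\text{ not prime}}\Lambda(k)e^{-|y_k|/2}=o(a_n).
\end{equation}
By \eqref{eq:pnt}, the same sum with $e^{-|y_k|/4}$ in place of $e^{-|y_k|/2}$ is $O(\sqrt{L+x_n})$. This settles $\gamma=1$. For $\gamma>1$ we have $\sqrt{x_n}\asymp a_n$. Fix $\eta\in(0,1)$. By \eqref{eq:pnt}, the terms with $|k-x_n|\le\eta x_n$ contribute at most $(\sqrt{1+\eta}-\sqrt{1-\eta}+o(1))\sqrt{x_n}$. The other terms contribute $O(e^{-\eta x_n/(4L)}\sqrt{x_n})=o(\sqrt{x_n})$. Letting $\eta\to0$ proves \eqref{eq:powers}.

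\emph{Step 3: reduction to independent summands.} Let $\mathcal P$ be the set of primes in $(L^{3/4},L^{3/2}]$. For $p\in\mathcal P$ put $\mathcal A_p=\{m\le L^{3/2}:p\mid m\}$. These sets are disjoint. Let $X_p$ be the indicator that $Z_m>0$ for some $m\in\mathcal A_p$, and set
\[
F_2:=\sum_{p\in\mathcal P}(X_p-\E X_p)\log p .
\]
The $X_p$ are independent, and $\E X_p=1-e^{-\mu'_p}$, where
\[
\mu'_p:=\sum_{m\in\mathcal A_p}\la_m=\mu_p+O\big(e^{-\sqrt L/3}\big).
\]
By the triangle inequality,
\[
\E|F-M_n-F_2|\le2\sum_{k\notin\mathcal P}\Lambda(k)w_k+2\sum_{p\in\mathcal P}(\mu_p-\mu'_p)\log p .
\]
The second sum is $o(1)$. By \eqref{eq:mu-bounds}, $w_p\le e^{-cL^{1/4}}$ for $p\le L^{3/4}$, and $w_p\le CKe^{-p/(2L)}$ for $p>L^{3/2}$. So the primes outside $\mathcal P$ contribute $o(1)$ to the first sum. With \eqref{eq:wk} and \eqref{eq:powers} we obtain
\begin{equation}\label{eq:F2}
\sum_{k\notin\mathcal P}\Lambda(k)w_k=o(a_n),\qquad\E|F-M_n-F_2|=o(a_n).
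\end{equation}

\emph{Step 4: covariances.} On $\mathcal P$ the ratio $\log p/\log L$ is bounded, and it tends to $1$ uniformly for $y_p$ in compact subsets of $I$. Step~1 and \eqref{eq:F2} therefore give
\[
\Var F_2=\sum_{p\in\mathcal P}w_p\log^2p+o(1)\sim v_0L\log L .
\]
Next, by \eqref{eq:mu-bounds} and \eqref{eq:wk},
\[
0\le\Cov(X_p,T)=e^{-\mu'_p}\sum_{m\in\mathcal A_p}m\la_m\le C(L+x_n)(1+|y_p|)e^{-|y_p|/2}.
\]
By \eqref{eq:window-sums}, $\Cov(F_2,T)$ is $O(L^2)$ if $\gamma=1$ and $O(L^2\log L)$ if $\gamma>1$. In both cases it is $o(a_nB)$, because $a_nB\asymp L^{(3+\gamma)/2}\sqrt{\log L}$.

\emph{Step 5: normality.} Partition $\N$ into the blocks $\mathcal A_p$ and singletons. The vector $(F_2/a_n,(T-\kappa_1)/B)$ is a sum of independent centered vectors, one for each block. We check Lyapunov's condition with fourth moments.

The first coordinates are uniformly $O(\log L/a_n)=o(1)$, and their variances have a bounded sum. So the sum of their fourth moments tends to $0$. For a block $\mathcal A$ let $V_{\mathcal A}=\sum_{m\in\mathcal A}m^2\la_m$. Then $V_{\mathcal A_p}\le\mu_{p,2}\le CB^2L^{-3/4}$, and for a singleton $V_{\mathcal A}\le CL^{1+\gamma}\le CB^2/L$. The fourth moments of the second coordinates thus add up to
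\[
B^{-4}\Big(\kappa_4+3\sum_{\mathcal A}V_{\mathcal A}^2\Big)=O(K^{-1}+L^{-3/4}).
\]
So the vector converges to a Gaussian vector with the covariances found in Step~4. Now \eqref{eq:F2} gives \eqref{eq:joint}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:et}]
For $\gamma<1$, combine Lemmas~\ref{lem:transfer} and~\ref{lem:sparse}. Here $v\ge(1-\gamma)\big(\frac{1+\gamma}2-\gamma\big)>0$. For $\gamma\ge1$, Lemmas~\ref{lem:transfer} and~\ref{lem:dense} give the result with $v=v_0>0$. If $\gamma=1$, then $v_0=Q(2\vartheta)-Q(\vartheta)$. If $\gamma>1$, the substitution $t=e^{-y}$ gives $v_0=\int_0^\infty(e^{-t}-e^{-2t})\,dt/t=\log2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rh}}\label{sec:rh}
Put $\phi(t):=e^{-t}-1+t$ and
\[
\Phi(y):=\sum_{k\ge1}\Lambda(k)\,\phi(y/k),\qquad y>0 .
\]
The function $\Phi$ is increasing, and $\Phi(y)=O(y^2)$. For $1<\operatorname{Re}s<2$, two integrations by parts give $\int_0^\infty\phi(t)t^{-s-1}dt=\Gamma(-s)$. Hence in this strip
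\begin{equation}\label{eq:mellin}
\int_0^\infty\Phi(y)y^{-s-1}\,dy=-\Gamma(-s)\frac{\zeta'(s)}{\zeta(s)} .
\end{equation}

\begin{lemma}\label{lem:explicit}
Let $\theta_m=m^\gamma$ with $0<\gamma<1$. Then
\begin{align}
M_n&=K\Big(\log L+\frac{\Gamma'(\gamma)}{\Gamma(\gamma)}\Big)-\Phi(K)+O(K^\gamma)\label{eq:M-Phi}\\
&=M_n^*+\sum_\rho\Gamma(-\rho)K^\rho+O(K^\gamma),\label{eq:M-zeros}
\end{align}
where $\rho$ runs over the nontrivial zeros of $\zeta$, counted with multiplicity, and $\sum_\rho|\Gamma(-\rho)|<\infty$.
\end{lemma}

\begin{proof}
Since $1-e^{-t}=t-\phi(t)$,
\[
M_n=\sum_m\la_m\log m-\sum_k\Lambda(k)\phi(\mu_k).
\]
The function $x^{\gamma-1}e^{-x/L}\log x$ has total variation $O(1)$ on $[1,\infty)$ and integral $O(1)$ over $(0,1)$. So the first sum equals
\[
\int_0^\infty x^{\gamma-1}e^{-x/L}\log x\,dx+O(1)=K\Big(\log L+\frac{\Gamma'(\gamma)}{\Gamma(\gamma)}\Big)+O(1).
\]
The function $x\mapsto(kx)^{\gamma-1}e^{-kx/L}$ is decreasing, and its integral over $(0,\infty)$ is $K/k$. Hence $0\le K/k-\mu_k\le k^{\gamma-1}/\gamma$ for all $k$. As $0\le\phi'(t)\le\min\{1,t\}$,
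\[
0\le\Phi(K)-\sum_k\Lambda(k)\phi(\mu_k)\le\frac1\gamma\sum_k\Lambda(k)k^{\gamma-1}\min\{1,K/k\}=O(K^\gamma).
\]
This proves \eqref{eq:M-Phi}.

Next invert \eqref{eq:mellin} on the line $\operatorname{Re}s=3/2$ and move the contour to $\operatorname{Re}s=-1/2$. We use three standard facts \cite[Chapters 10 and 12]{MV}, valid for $t\ge2$:
\begin{itemize}
\item there are $O(\log t)$ zeros with ordinate in $[t,t+1]$;
\item this interval contains a height at which $\zeta'/\zeta=O(\log^2t)$, uniformly for $-1\le\operatorname{Re}s\le2$;
\item $(\zeta'/\zeta)(-\frac12+it)=O(\log t)$.
\end{itemize}
Since $\Gamma$ decays exponentially in vertical strips, the shift is justified and $\sum_\rho|\Gamma(-\rho)|$ converges. Near $s=1$ the right-hand side of \eqref{eq:mellin} is $(s-1)^{-2}-(s-1)^{-1}+O(1)$, and its pole at $s=0$ is simple. So for $y\ge1$,
\[
\Phi(y)=y(\log y-1)-\sum_\rho\Gamma(-\rho)y^\rho+O(1),
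\]
and \eqref{eq:M-zeros} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rh}]
Assume (1). Since $\gamma\le1/2$, \eqref{eq:M-zeros} gives $M_n-M_n^*=O(\sqrt K)=o(a_n)$. So (2) follows from Theorem~\ref{thm:et}.

Both $K$ and $L$ are constant multiples of powers of $n$. Hence $M_n^*$ has the form required in (3), and (2) implies (3).

Assume (3). By Theorem~\ref{thm:et}, $M_n=n^{\gamma/(1+\gamma)}(c_1\log n+c_2)+O(a_n)$. By \eqref{eq:M-Phi} there are then constants $c_3,c_4$ such that
\[
\Phi(y)=y(c_3\log y+c_4)+O(\sqrt y\log y)
\]
along the sequence $y=K(n)$. The gaps of this sequence tend to $0$ and $\Phi$ is increasing, so the estimate holds for all large real $y$. The left-hand side of \eqref{eq:mellin} is therefore the sum of $c_3(s-1)^{-2}+c_4(s-1)^{-1}$ and a function holomorphic in $1/2<\operatorname{Re}s<2$. As $\Gamma$ has no zeros, $\zeta'/\zeta$ has no pole in $1/2<\operatorname{Re}s<1$. This is the Riemann hypothesis.
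\end{proof}

\end{document}
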